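# A splitter theorem for immersions at every edge-connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVos and Malekian proved a splitter theorem for weak immersions of $k$-edge-connected graphs when $k$ is even. We prove one for every $k\ge2$. It holds for both weak and strong immersions, it keeps the branch vertices fixed, and none of its operations can be omitted. For even $k$ we also show that *every* non-branch vertex of even degree can be completely split off while preserving both the connectivity and the immersion. This last statement fails for every odd $k\ge 3$.

## 1. Introduction

Throughout, $k\ge2$ is an integer. Graphs are finite, nonempty and loopless, and may have parallel edges. Two graphs are equal if they have the same vertices and the same edge multiplicities. We write $\delta(X)$ for the set of edges with exactly one end in $X$, and $d(X)=|\delta(X)|$.

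To *split off* two edges $sx,sy$ at $s$, delete them and, if $x\ne y$, add an edge $xy$. To *completely split off* a vertex $s$ of even degree, partition its edges into pairs, split off each pair, and delete $s$.

An *immersion* of $H$ in $G$ maps $V(H)$ injectively to *branch vertices* of $G$, and maps the edges of $H$ to edge-disjoint paths joining the corresponding branch vertices. It is *strong* if no path has a branch vertex in its interior. General immersions are also called *weak*.

For $S\subseteq V(H)\subseteq V(G)$, write $H\le_S G$ if there is an immersion that fixes every vertex of $H$ and whose paths have no internal vertex in $S$. Thus $S=\emptyset$ gives weak immersion and $S=V(H)$ gives strong immersion. For fixed $S$ the relation is transitive. Here and below we use that edge-disjoint walks contain edge-disjoint paths with the same ends.

### Previous results

Lovász [5], for even $k$, and Mader [6], for odd $k$, showed how to reduce any $k$-edge-connected graph to a trivial one by small steps that preserve $k$-edge-connectivity. A *splitter theorem* also preserves a prescribed immersed graph. Ding and Kanno proved splitter theorems for cubic graphs [2] and for 4-regular graphs [3]. The best general result I know is the following.

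**Theorem (DeVos and Malekian [1]).** *Let $k$ be even, and let $G\not\cong H$ be $k$-edge-connected graphs such that $G$ weakly immerses $H$. Then a $k$-edge-connected graph that weakly immerses $H$ can be obtained from $G$ by deleting an edge, splitting off a pair at a vertex of degree at least $k+2$, or completely splitting off a vertex of degree $k$.*

They also proved a splitter theorem within the narrower class of 3-edge-connected, internally 4-edge-connected graphs, which we do not treat. I know of no earlier splitter theorem for any odd $k\ge5$.

### New results

A *$k$-reduction* is one of the following operations.

- **(R1)** Delete an edge.
- **(R2)** Split off a pair of edges at a vertex of degree at least $k+2$.
- **(R3)** Completely split off a vertex of degree $2\lceil k/2\rceil$.
- **(R4)** (Only for odd $k$.) Delete an edge, and then completely split off one or both of its ends. Each end that is split off must have had degree $k$.

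**Theorem 1.** *Let $G\ne H$ be $k$-edge-connected graphs with $H\le_S G$. Then some $k$-reduction takes $G$ to a $k$-edge-connected graph $G'$ with $H\le_S G'\le_S G$.*

For even $k$ and $S=\emptyset$, this contains the theorem of DeVos and Malekian. Section 5 shows that every operation is needed, including both forms of (R4).

Theorem 1 follows from a statement that assumes no connectivity of $H$. Say that $G$ is *$k$-connected to* $T\subseteq V(G)$ if $d(X)\ge k$ for all nonempty $X\subseteq V(G)\setminus T$.

**Theorem 2.** *Let $H\le_T G$, where $T=V(H)\ne V(G)$ and $G$ is $k$-connected to $T$. Then there is a graph $K$, $k$-connected to $T$, with $H\le_T K\le_T G$ and such that either*

- **(A)** *$K$ has exactly one vertex outside $T$; or*
- **(B)** *$k$ is odd, $K$ has exactly two vertices outside $T$, both have degree $k$, and they are joined by an edge $e$ with $H\le_T K-e$.*

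For strong immersions one can avoid partial splitting altogether, so that each graph in the reduction is strongly immersed in its predecessor.

**Theorem 3.** *Let $G\ne H$ be $k$-edge-connected graphs with $H\le_{V(H)}G$. Then a $k$-edge-connected graph $G'$ with $H\le_{V(H)}G'$ can be obtained from $G$ by deleting an edge, by completely splitting off a vertex, or (only for odd $k$) by deleting an edge and completely splitting off one or both of its ends.*

For even $k$, the vertex to be split off can be prescribed.

**Theorem 4.** *Let $k$ be even, and let $G,H$ be $k$-edge-connected graphs with $H\le_S G$. Then every vertex $s\in V(G)\setminus V(H)$ of even degree can be completely split off so that the resulting graph $G'$ is $k$-edge-connected and $H\le_S G'$.*

From [1] we borrow the idea of splitting off a vertex one pair at a time and rerouting inside a small cut when the process is obstructed. For even $k$, a path system can use at most $k$ edges of a $(k+1)$-cut that has no branch vertex on one side. For odd $k$ it can use all $k+1$, and rerouting may be impossible. Section 3 deals with this difficulty.

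We use Menger's theorem, submodularity of $d$, and the following result.

**Mader's theorem ([6]; see also [4]).** *A vertex of even degree that is incident with no cut-edge can be completely split off without changing the maximum number of edge-disjoint paths between any two other vertices.*

## 2. Networks

A *network* is a graph with a set of *terminals*, each of degree at most one, and a collection of disjoint pairs of terminals, called *demands*. The other vertices are *inner*, and $I(G)$ is the set of inner vertices. **In Sections 2 and 3, the letters $D,X,Y,Z$ denote sets of inner vertices.**

A *routing* is a family of edge-disjoint paths, one joining each demand. A network is *routable* if it has a routing. A *hub* is an inner vertex adjacent to both terminals of some demand.

For networks, $K\le G$ means that they have the same terminals and demands and that $K\le_\emptyset G$. In that case routings of $K$ lift to routings of $G$. The network $G/X$ is obtained by identifying $X$ to one inner vertex and discarding the edges inside $X$. If $G$ is routable, so is $G/X$.

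A network is *$D$-good* if every vertex of $D$ has even degree and
$$d(X)\ge k\qquad\text{whenever }X\not\subseteq D.$$
It is *good* if it is $\emptyset$-good. The set $D$ will consist of the vertices that we are in the process of splitting off. In a $D$-good network, a set $X$ is *small* if $X\not\subseteq D$ and $d(X)\le k+1$.

**Lemma 5.** *If $G$ is $D$-good and $s\in D$, then $s$ can be completely split off so that the result is $(D\setminus\{s\})$-good.*

*Proof.* Identify all terminals to one vertex $t$, discarding loops. For every $X$, either $d(X)\ge k$ or $d(X)$ is even, so there is no cut-edge. By Menger's theorem, the cut condition in the definition of $D$-good says that every inner vertex outside $D$ has $k$ edge-disjoint paths to $t$. Apply Mader's theorem at $s$, and split the same pairs in $G$. Splitting preserves the parity of all degrees. ∎

### Rerouting inside small sets

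Let $u\in X$ and $F\subseteq\delta(X)$. A *fan* from $u$ to $F$ is a family of edge-disjoint paths starting at $u$, one ending with each edge of $F$, whose other edges lie inside $X$. By Menger's theorem, such a fan exists if and only if
$$|\delta(Y)\setminus(\delta(X)\setminus F)|\ge |F|\qquad\text{whenever }u\in Y\subseteq X. \tag{1}$$
A fan to all of $\delta(X)$ gives an immersion of $G/X$ in $G$, with the contracted vertex placed at $u$. In particular:

> **(C)** If $d(X)=k$, and some $u\in X$ satisfies $d(Y)\ge k$ whenever $u\in Y\subseteq X$, then $G/X\le G$.

Call $X$ *flexible* if $d(X)\le k+1$ and, for every $F\subseteq\delta(X)$ with $|F|\le k$, some vertex of $X$ has a fan to $F$. The paths of a fan can be joined in pairs arbitrarily. Hence:

> **(F)** If $X$ is flexible, any routing of $G/X$ that uses at most $k$ edges of $\delta(X)$ yields a routing of $G$ whose only additional edges lie inside $X$.

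**Lemma 6.** *Let $X\neq\emptyset$. If $d(X)\le k+1$ and $d(Y)\ge k$ for every nonempty $Y\subseteq X$, then $X$ is flexible.*

*Proof.* It suffices to consider $|F|=k$. If $d(X)=k$, every $u\in X$ satisfies (1).

Otherwise $\delta(X)=F\cup\{f\}$. Let $x$ be the end of $f$ in $X$. By submodularity, the sets $Y$ with $x\in Y\subseteq X$ and $d(Y)=k$ are closed under union. Since $d(X)=k+1$, some $u\in X$ belongs to none of them. Every $Y$ with $u\in Y\subseteq X$ then has $d(Y)\ge k+1$ or $f\notin\delta(Y)$. So (1) holds. ∎

**Lemma 7.** *Let $G$ be routable and $D$-good, and let $X$ be small. Then $X$ is flexible. Moreover, the vertices of $D\cap X$ can be completely split off to give a $(D\setminus X)$-good network $G'$ that is routable if either*

- *(a) some routing of $G$ uses at most $k$ edges of $\delta(X)$; or*
- *(b) $X\setminus D$ contains a hub of $G$.*

*Proof.* Obtain $G'$ by repeated use of Lemma 5, and put $X'=X\setminus D$. Splitting two edges of $\delta(X)$ would lower the size of this cut by two. This never happens, since $d_{G'}(X')\ge k\ge d_G(X)-1$. Any other split at a vertex of $X$ leaves the contracted network unchanged, so
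$$G'/X'=G/X.$$
By Lemma 6, $X'$ is flexible in $G'$. Its fans lift to $G$, so $X$ is flexible in $G$.

In case (a), apply (F) to $X'$. In case (b), take a routing of $G'/X'$. The demand at the hub uses its two terminal edges, which already form a path in $G'$. The other demands use at most $k-1$ edges of $\delta(X')$, so (F) applies to them. ∎

A *passage through $Z$* in a routing is a subpath of one of its paths that has at least two edges, has both ends outside $Z$, and has all internal vertices in $Z$.

**Lemma 8.** *Suppose a routing has a passage through $Z$ with both ends in a flexible set $X$ disjoint from $Z$. Then some routing uses fewer edges of $\delta(Z)$.*

*Proof.* After contracting $X$, the passage is a closed walk and can be discarded. Shortening walks to paths gives a routing of $G/X$ that uses no new edges and avoids the two end edges of the passage. These two edges lie in $\delta(X)\cap\delta(Z)$. So (F) applies, and it adds no edge of $\delta(Z)$. ∎

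**Lemma 9.** *Let $G$ be routable. Suppose that every routing uses every edge of $\delta(Z)$, and that $d(Y)\ge k$ for all nonempty $Y\subseteq I(G)\setminus Z$. Then there is a good routable network $K\le G$ with $I(K)=I(G)\setminus Z$.*

*Proof.* Use induction on $d(Z)$. If $d(Z)=0$, delete $Z$. Otherwise take a passage $Q$ through $Z$ in some routing, and replace the edges of $Q$ by one edge joining its ends. The resulting network $G_1\le G$ is routable, and $d_{G_1}(Z)=d_G(Z)-2$.

Every routing of $G_1$ uses all of $\delta_{G_1}(Z)$, since otherwise its lift to $G$ would miss an edge of $\delta_G(Z)$.

Suppose that $d_{G_1}(Y)<k$ for some nonempty $Y\subseteq I(G)\setminus Z$. Then $Y$ contains both ends of $Q$, and $d_G(Y)\le k+1$. By Lemma 6, $Y$ is flexible in $G$. Lemma 8 now gives a routing of $G$ that misses an edge of $\delta(Z)$, a contradiction. So the induction hypothesis applies to $G_1$. ∎

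### Splitting off one vertex

A *transition* at $s$ is a pair of edges at $s$ that are consecutive on a path of some routing. Splitting off a transition preserves routability and changes no degree except that of $s$.

In a $D$-good network, $X$ *blocks* a transition if $X$ is small and both edges of the transition lie in $\delta(X)$. A split lowers $d(X)$ by two if both edges lie in $\delta(X)$, and otherwise leaves it unchanged. So splitting off an unblocked transition keeps the network $D$-good.

**Lemma 10.** *Let $G$ be routable and $D$-good, and let $s\in D$. Then one of the following holds.*

- *(i) The vertex $s$ can be completely split off so that the result is routable and $(D\setminus\{s\})$-good.*
- *(ii) By successively splitting off transitions at $s$, one can reach a routable $D$-good network $K$ with a blocked transition $\tau$ at $s$, such that every set $X$ blocking $\tau$ contains $s$. If such a set has $X\cap D=\{s\}$, then $d_K(X)=k+1$ and every routing of $K$ uses all of $\delta_K(X)$.*

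*Proof.* Split off unblocked transitions at $s$ for as long as possible, and call the result $K$. Choose a routing of $K$ that uses as few edges at $s$ as possible. If it uses none, Lemma 5 gives (i).

Otherwise let $\tau$ be a transition at $s$ in this routing. It is blocked. Let $X$ be any set blocking it; by Lemma 7, $X$ is flexible. If $s\notin X$, then $\tau$ is a passage through $\{s\}$ with both ends in $X$, and Lemma 8 contradicts the choice of routing. So $s\in X$.

Finally, if $X\cap D=\{s\}$ and some routing of $K$ uses at most $k$ edges of $\delta(X)$, then Lemma 7(a) gives (i). ∎

**Corollary 11.** *Let $k$ be even. In a good routable network, any inner vertex $s$ of even degree can be completely split off so that the result is good and routable.*

*Proof.* Apply Lemma 10 with $D=\{s\}$. A routing uses an even number of edges of each $\delta(X)$, and $k+1$ is odd. So (ii) is impossible. ∎

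## 3. Minimal networks

Call an edge *spare* if some routing avoids it. In any given routing, every inner vertex of odd degree has an unused edge.

**Proposition 12.** *Let $G$ be a good routable network with $I=I(G)\ne\emptyset$. Suppose that*

> **(M)** *no good routable network $K\le G$ with $K\ne G$ has an inner vertex.*

*Then either $|I|=1$, or $k$ is odd and $I$ consists of two vertices of degree $k$ joined by a spare edge.*

*Proof.* Suppose that the conclusion fails; in particular, $|I|\ge2$. By (C) and (M),
$$d_G(X)\ge k+1\qquad\text{whenever }|X|\ge2. \tag{2}$$

For a spare edge $e$ of $G$, let $D(e)$ be the set of its inner ends of degree $k$. By (2), $d_{G-e}(X)\ge k$ whenever $X\not\subseteq D(e)$. Hence (M) implies $D(e)\ne\emptyset$.

Suppose that $k$ is even. By Corollary 11 and (M), all inner vertices have odd degree. Then there is a spare edge $e$, and $D(e)=\emptyset$, a contradiction.

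So $k$ is odd. For every spare edge $e$, the network $G-e$ is therefore routable and $D(e)$-good. Also $D(e)\ne I$, because the conclusion fails.

We shall repeatedly use that a hub remains a hub when a spare edge is deleted, or when edges are split off at another vertex.

**Claim 1.** *Let $K\le G$ be routable and $D$-good, with $D\ne\emptyset$. If $X\supseteq D$ is small in $K$, then $X=I(K)$ and $K$ has no hub outside $D$.*

Lemma 7 gives a good network $K'\le K$ with inner set $I(K)\setminus D\neq\emptyset$. By (M), $K'$ is not routable. So conditions (a) and (b) of Lemma 7 both fail: every routing of $K$ uses all of $\delta(X)$, and $X\setminus D$ contains no hub.

Since $D\subseteq X$, Lemma 9 applies to $K$ with $Z=X$. It gives a good routable network with inner set $I(K)\setminus X$. This set is empty by (M), which proves Claim 1.

A *short path on* $w,x$ is a path $t\,w\,x\,t'$ in which $\{t,t'\}$ is a demand.

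**Claim 2.** *Let $K\le G$ be routable and $\{w\}$-good, with $I(K)\ne\{w\}$. Then $w$ is the unique hub of $K$, and $K$ has no short path on $w,x$ for any $x$.*

Apply Lemma 10 at $w$. Outcome (i) contradicts (M). In outcome (ii), Claim 1 shows that the blocking set is the whole inner set, and that there is no hub other than $w$. Both edges of the blocked transition therefore lead to terminals. These terminals form a demand, because the edges are consecutive in a routing. All splits were made at $w$, so these two edges were already present in $K$. Thus $w$ is a hub of $K$, and it is the only one.

Now suppose that $K$ has a short path $t\,w\,x\,t'$, with middle edge $g$. In any routing, the path for $\{t,t'\}$ consists of $tw$, a $w$–$x$ path $Q$, and $xt'$. Replace $Q$ by $g$; if another path used $g$, let it use $Q$ instead. This shows that $\{tw,g\}$ is a transition at $w$.

If this transition is unblocked, splitting it off gives a routable $\{w\}$-good network in which $x$ is a hub. That contradicts the first assertion of the claim, applied to the new network. If a set $X$ blocks it, then $w\in X$, because $t$ is a terminal, and hence $x\notin X$. That contradicts Claim 1. Claim 2 follows.

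**Claim 3.** *Let $e=vw$ be a spare edge of $G$ with $D(e)=\{v,w\}$. Then either*

- *(α) $v$ can be completely split off in $G-e$ to give a routable $\{w\}$-good network; or*
- *(β) $v$ is a hub of $G$, and $G$ has no hub outside $\{v,w\}$.*

Apply Lemma 10 to $G-e$, with $D=\{v,w\}$ and $s=v$. Outcome (i) is (α), so take $K$ and $\tau$ as in (ii).

Suppose that some set blocking $\tau$ contains $w$. By Claim 1, that set is $I(K)$, and $K$ has no hub outside $D$. As in Claim 2, the edges of $\tau$ join $v$ to the two terminals of a demand, and they are edges of $G$. This gives (β).

Otherwise every set $X$ blocking $\tau$ contains $v$, omits $w$, and has $d_K(X)=k+1$. Obtain $K_1$ from $K$ by splitting off $\tau$ and restoring the edge $e$. Then $K_1\le G$, and $K_1$ is routable. Every blocking set $X$ satisfies
$$d_{K_1}(X)=(k+1)-2+1=k.$$
Every other set $Y\not\subseteq D$ has $d_{K_1}(Y)\ge k$, because it does not block $\tau$. Also $d_{K_1}(w)=k$, because only transitions at $v$ have been split off.

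Fix a blocking set $X$. The preceding bounds show that $K_1/X$ is good. It is routable, and (C), applied with any $u\in X\setminus D$, gives $K_1/X\le K_1\le G$. Since $|X|\ge2$, this contradicts (M). Claim 3 follows.

We finish by considering two cases.

**Case 1: $G$ has no hub.**

If an inner vertex $w$ had even degree, then $G$ would be $\{w\}$-good, contrary to Claim 2. So all inner degrees are odd, and spare edges exist. Applying Claim 2 to $G-e$ shows that no spare edge $e$ has $|D(e)|=1$. Thus every spare edge joins two inner vertices of degree $k$.

Let $vw$ be a spare edge, with its ends named in either order. Outcome (α) of Claim 3 holds; let $K$ be the resulting network. By Claim 2, $w$ is a hub of $K$. In $G$, each of the two corresponding terminals is adjacent to $v$ or $w$. They are not adjacent to the same vertex, since $G$ has no hub. Therefore
$$G\text{ has a short path on }v,w. \tag{3}$$
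A short path of $G$ on $w,x$ with $x\ne v$ would survive in $K$. So Claim 2 also gives
$$G\text{ has no short path on }w,x\text{ with }x\ne v. \tag{4}$$

Since $\{v,w\}\ne I$, Lemma 9 and (M) show that some edge of $\delta_G(\{v,w\})$ is spare. By symmetry we may assume it is $wx$, where $x\ne v$. Statement (3) for $wx$ contradicts statement (4) for $vw$.

**Case 2: $G$ has a hub $z$.**

By Claim 2, every inner vertex other than $z$ has odd degree. Moreover,
$$z\in D(e)\qquad\text{for every spare edge }e. \tag{5}$$
Indeed, suppose that $z\notin D(e)$. If $|D(e)|=1$, then $G-e$ contradicts Claim 2. If $|D(e)|=2$, then (β) fails, and the network given by (α) contradicts Claim 2.

As $|I|\ge2$, a spare edge exists, so $d(z)=k$ by (5).

The hub $z$ is unique. For if $z'$ were another hub, then (5) would also hold for $z'$. Every spare edge would then join $z$ to $z'$, and both would have degree $k$. Any third inner vertex would have odd degree and hence a spare edge. So $I=\{z,z'\}$, and the conclusion of the proposition would hold.

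Fix a routing. Every $u\in I\setminus\{z\}$ has an unused edge, and by (5) it leads to $z$. No edge joins two vertices $u,u'\in I\setminus\{z\}$: such an edge could be replaced by the unused path $uzu'$, so it would be spare, contrary to (5).

Take $u\in I\setminus\{z\}$. It has $a$ edges to terminals, $b$ edges to $z$, and no other edges. By (5), all $a$ terminal edges are used. Since $u$ is not a hub, each path entering $u$ from a terminal continues to $z$. Hence $a\le b$, and
$$d(\{u,z\})=k+a-b\le k.$$
This contradicts (2). ∎

## 4. Proofs of the theorems

Let $H\le_T G$ with $T=V(H)$, and fix such an immersion. Form a network $\widehat G$ by replacing each $t\in T$ with $d(t)$ terminals, one for each incident edge. Each path of the immersion now joins two terminals; take these pairs as the demands. The network is routable, and it is good if $G$ is $k$-connected to $T$.

Conversely, let $\widehat K\le\widehat G$ be routable. Identifying its terminals back to the vertices of $T$, and discarding loops, gives a graph $K$ with $H\le_T K\le_T G$. If $\widehat K$ is good, then $K$ is $k$-connected to $T$.

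**Proof of Theorem 2.** Among the good routable networks $\widehat K\le\widehat G$ that have an inner vertex, choose one minimizing $|V|+|E|$. It satisfies (M). Apply Proposition 12 and identify the terminals. In the two-vertex case, a routing that avoids the spare edge $e$ shows that $H\le_T K-e$. ∎

The remaining proofs use three elementary facts, in which $T=V(H)$.

- **(O1)** If $H$ is $k$-edge-connected, $H\le_\emptyset K$, and $K$ is $k$-connected to $T$, then $K$ is $k$-edge-connected. Indeed, every cut either separates two vertices of $T$ or has a side disjoint from $T$.
- **(O2)** If $H\le_T G$, any vertex outside $T$ of even degree can be completely split off while preserving this relation. Pair its used edges as the paths do, and pair the rest arbitrarily.
- **(O3)** If $H\le_S G$, cut the paths of the immersion at the vertices of $T$, and regard each piece as an edge. This gives a graph $H^+$ on $T$ with $H\le_S H^+\le_T G$. Degrees in $H^+$ and $H$ have the same parity.

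**Proof of Theorem 1.** Among the $k$-edge-connected graphs $H'\ne G$ with $H\le_S H'\le_S G$, choose one maximizing $|V|+|E|$. It suffices to prove the theorem for $H'$, so assume $H=H'$. Put $T=V(H)$ and fix an immersion witnessing $H\le_S G$.

Suppose that the path for an edge $xy$ has an internal vertex $u\in T$. Then $u\notin S$. The graph $K=H-xy+xu+uy$ is $k$-edge-connected, and $H\le_S K\le_S G$. By maximality, $K=G$. Since $d_G(u)=d_H(u)+2\ge k+2$, operation (R2) takes $G$ to $H$.

We may therefore assume that $H\le_T G$. If $V(G)=T$, then $H$ is a proper spanning subgraph of $G$, and (R1) applies. Otherwise take $K$ from Theorem 2. By (O1) and maximality, $K=G$.

In case (B), delete $e$ and completely split off both its ends using (O2). This is (R4).

In case (A), let $v$ be the vertex outside $T$.

- If $d(v)=2\lceil k/2\rceil$, completely split off $v$ using (O2). This is (R3).
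- If $d(v)=k$ and $k$ is odd, delete an unused edge at $v$ and then use (O2). This is (R4).
- If $d(v)>2\lceil k/2\rceil$ and some edge at $v$ is unused, delete that edge. This is (R1).
- Otherwise all edges at $v$ are used, so $d(v)$ is even and at least $k+2$. Split off two edges at $v$ that are consecutive on a path of the immersion. This is (R2).

In every case $H\le_T G'\le_T G$. At most one vertex remains outside $T$, and it has degree at least $k$. By (O1), $G'$ is $k$-edge-connected. ∎

**Proof of Theorem 3.** Write $J\sqsubseteq J'$ for $J\le_{V(J)}J'$; this relation is transitive. As above, we may assume that the only $k$-edge-connected graphs $J$ with $H\sqsubseteq J\sqsubseteq G$ are $H$ and $G$. Put $T=V(H)$. If $V(G)=T$, delete an unused edge.

Otherwise take $K$ from Theorem 2. Applying (O3) to $K\le_T G$ gives a graph $K^+$ on $V(K)$ with $H\sqsubseteq K^+\sqsubseteq G$. It is $k$-edge-connected because $K$ is. Hence $K^+=G$.

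In case (A), let $v$ be the vertex outside $T$. If $d_G(v)$ is even, use (O2). If it is odd, delete an unused edge at $v$, and if $d_G(v)=k$, follow this by (O2).

In case (B), both vertices outside $T$ have odd degree in $K^+$. The path representing $e$ has no internal vertex in $V(K)$. So $e$ is an edge of $K^+$, and $H\le_T K-e\le_T K^+-e$. Delete $e$ and apply (O2) at both ends.

In each case the result is $k$-edge-connected by (O1). ∎

**Proof of Theorem 4.** Put $T=V(H)$. By (O3), $H\le_S H^+\le_T G$. Form the network $\widehat G$ for $H^+$, apply Corollary 11 at $s$, and identify the terminals. The resulting graph $G'$ is obtained from $G$ by completely splitting off $s$, and $H\le_S H^+\le_T G'$. It is $k$-edge-connected by (O1). ∎

## 5. Sharpness

### Every operation in Theorem 1 is needed

This holds even for weak immersions whose branch vertices may move. Let $K_2^m$ consist of $m$ parallel edges, and let $\Delta(a,b,c)$ be the triangle with edge multiplicities $a,b,c$. In each example below, $G$ and $H$ are $k$-edge-connected, $G$ immerses $H$, and only the indicated operation works.

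- **(R1).** Take $G=K_2^{k+1}$ and $H=K_2^k$. Any other applicable operation removes a vertex.
- **(R2).** Take $G=\Delta(k+1,k+1,k-1)$ and $H=\Delta(k,k,k)$. No vertex can be removed. Deleting an edge leaves a graph that has as many vertices and edges as $H$ but is not isomorphic to it.
- **(R3).** With $m=\lceil k/2\rceil$, take $G=\Delta(m,m,m)$ and $H=K_2^{2m}$. Deleting an edge leaves only one vertex of degree $2m$, and (R2) and (R4) do not apply.
- **(R4), one end.** With $k=2r+1$, take $G=\Delta(r,r+1,r+3)$ and $H=K_2^{k+2}$. The degrees of $G$ are $k$, $k+2$ and $k+3$. Any use of (R1) or (R2) leaves a vertex of degree less than $k$, or at most one vertex of degree at least $k+2$. Neither (R3) nor the two-ended form of (R4) applies.
- **(R4), both ends.** For odd $k$, take the complete graph $G=K_{k+1}$ and $H=K_2^k$. Any other applicable operation leaves a vertex of degree less than $k$.

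### Theorem 4 fails for every odd $k\ge3$

Let $k=2r+1$. Let $H$ be the complete graph on a set $W$ of $4r+1$ vertices, and choose a matching
$$a_1b_1,\dots,a_rb_r,\ c_1d_1,\dots,c_rd_r.$$
Construct $G$ by adding three vertices $x,y,s$. Replace each edge $a_ib_i$ by a path $a_ixyb_i$, which creates $r$ parallel edges $xy$. Replace each edge $c_id_i$ by a path $c_isd_i$. Finally, add edges $sx$ and $sy$.

Then $H\le_W G$, and
$$d(x)=d(y)=k,\qquad d(s)=d(\{x,y\})=k+1,$$
$$d(\{x,s\})=d(\{y,s\})=4r+1,\qquad d(\{x,y,s\})=4r.$$
By (O1), $G$ is $k$-edge-connected.

Suppose that completely splitting off $s$ gives a $k$-edge-connected graph $G'$ that weakly immerses $H$. The edges $sx,sy$ are not paired with each other, since that would give $d_{G'}(\{x,y\})=k-1$.

As $k<4r$, the set of branch vertices must be $W$. Each vertex of $W$ has degree exactly $4r$ in $G'$, so all its edges are used and no path passes through it. Hence $G'[W]$ has no parallel edges. It follows that, for some $j$, the splitting restores every edge $c_id_i$ with $i\ne j$, and joins one of $c_j,d_j$ to $x$ and the other to $y$.

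The $r+1$ pairs $a_1b_1,\dots,a_rb_r,c_jd_j$ must now each be joined by a path that uses an edge $xy$. There are only $r$ such edges, a contradiction.
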